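\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\jv}{\langle v\rangle}

\begin{document}
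\title[Cutoff Boltzmann equations beyond the Fisher-critical exponent]
{Cutoff Boltzmann equations with dilatation and shear:\\
global well-posedness beyond the Fisher-critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space-homogeneous Boltzmann equation with angular cutoff,
with or without a linear velocity deformation such as dilatation or shear.
For kernels $|v-v_*|^\gamma b$, the mass and the Fisher information control
the collision frequency only when $\gamma\geq-2$. We show that $\gamma=-2$ is
nevertheless not the threshold of the large-data theory. If $b$ is bounded
above and below, there is $\delta_0>0$, depending only on the ratio of the two
bounds, such that the Cauchy problem is globally well posed for
$-2-\delta_0\leq\gamma\leq-2$, with data and deformations of arbitrary size.
The result is new already without deformation. It follows from an a priori
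estimate of stronger scaling than the Fisher information: a Morrey norm of
$|\nabla f|^2/f$ can at most double under the collisional flow, uniformly in
time. The proof combines a new coercivity property of the Fisher dissipation,
a weighted Fisher inequality whose errors are quadratic in the slope of the
weight, and a localization whose centre and radius are selected by the solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
A dilute gas in affine motion is described by the Cauchy problem
\begin{equation}\label{eq:main}
 \partial_tf-L(t)v\cdot\nabla_vf=Q(f,f),\qquad f(0,v)=f_0(v),\qquad v\in\R^3,
\end{equation}
where $L$ is a continuous matrix-valued function on $[0,T_*)$, $T_*\leq\infty$.
When $L(t)=A_0(I+tA_0)^{-1}$, the function $f(t,v-L(t)x)$ solves the full
Boltzmann equation. These are the homoenergetic flows, which include
dilatation, shear and their combinations. When $L=0$, \eqref{eq:main} is the
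classical space-homogeneous equation.

We write the velocities before and after a collision as
\begin{equation}\label{eq:coord}
 v=z+r\sigma,\quad v_*=z-r\sigma,\quad v'=z+r\sigma',\quad v_*'=z-r\sigma',
 \qquad r\geq0,\ \ \sigma,\sigma'\in\Sph.
\end{equation}
With $d\sigma'$ the uniform probability measure, the collision operator is
\[
 Q(f,g)(v)=\int_{\R^3}\int_{\Sph}|v-v_*|^\gamma b(\sigma\cdot\sigma')
 \{f(v')g(v_*')-f(v)g(v_*)\}\,d\sigma'\,dv_*.
\]
We assume that $b$ is measurable and that
\begin{equation}\label{eq:cutoff}
 0<b_-\leq b\leq b_+<\infty.
\end{equation}
The upper bound is Grad's cutoff condition. Examples are the variable hard
sphere kernel $b=1$ and the inverse power law kernels truncated at a finite
height.

\subsection{Scaling and the critical exponent}
The quantity that governs continuation and uniqueness is the maximal
collision frequency
\[
 \nu[f]=\sup_{v\in\R^3}\int_{\R^3}|v-v_*|^\gamma|f(v_*)|\,dv_*.
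\]
The strongest a priori bound available so far is that on the Fisher
information $\cI(f)=\int|\nabla f|^2/f$, due to Imbert, Silvestre and Villani
\cite{ISV}. Together with the mass, it bounds $\nu[f]$ for
$-2\leq\gamma\leq0$. Liu, Peng and Zou \cite{LPZ} used this to solve
\eqref{eq:main} globally under simple shear in that range, endpoint included.

The argument cannot go further. If $-3<\gamma<-2$, choose $3+\gamma<s<1$ and
set $f_\varepsilon=\varepsilon^{-s}f(v/\varepsilon)$. Then
\[
 \cI(f_\varepsilon)=\varepsilon^{1-s}\cI(f)\to0,\qquad
 \nu[f_\varepsilon]=\varepsilon^{3+\gamma-s}\nu[f]\to\infty
 \qquad(\varepsilon\to0),
\]
and the mass, energy and entropy of $f_\varepsilon$ also tend to zero. Thus
none of these quantities prevents concentration, and under cutoff there is no
angular diffusion to help. In this paper we cross the exponent $\gamma=-2$ by
proving an a priori estimate with a different scaling.

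\subsection{Main results}
For $f\geq0$, let $\mu_f$ be the measure with density
$|\nabla f|^2/f=4|\nabla\sqrt f|^2$, and define the Morrey norm
\[
 [f]_\beta=\sup_{x\in\R^3,\ R>0}R^{-\beta}\mu_f(B_R(x)),
\]
which is $+\infty$ unless $\sqrt f\in H^1_{\rm loc}$. For $0<\beta\leq1$ it is
finite if $\nabla\sqrt f\in L^2\cap L^3$, and in particular for every
nonnegative $f\in C_c^2$. Mild and regular solutions are defined in
Section~\ref{sec:notation}.

\begin{theorem}[Global well-posedness below $\gamma=-2$]\label{thm:gwp}
Assume \eqref{eq:cutoff}. There are constants $\beta_0>0$ and $C_*>0$,
depending only on $b_+/b_-$, with the following property. Let
\begin{equation}\label{eq:range}
 0<\beta\leq\beta_0,\qquad -2-\beta/2\leq\gamma\leq-2,
\end{equation}
and let $f_0\in L^1$ be nonnegative with $[f_0]_\beta<\infty$. Then
\eqref{eq:main} has a unique mild solution $f\in C([0,T_*);L^1)$ with
$\nu[f]$ locally bounded in time. It is nonnegative, and for $0\leq t<T_*$,
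\begin{gather}
 [f(t)]_\beta\leq2[f_0]_\beta\exp\Big(C_*\int_0^t|L|\Big),\label{eq:morrey}\\
 \|f(t)\|_{L^1}=\|f_0\|_{L^1}\exp\Big(-\int_0^t\operatorname{tr}L\Big),\qquad
 \nu[f(t)]\leq C_*\big([f(t)]_\beta+\|f(t)\|_{L^1}\big).\label{eq:mass-nu}
\end{gather}
The map $f_0\mapsto f(t)$ is Lipschitz in $L^1$ on sets where
$\|f_0\|_{L^1}+[f_0]_\beta$ is bounded. If $f_0\in W^{l,1}\cap W^{l,\infty}$
for an integer $l\geq0$, then $f(t)$ is bounded in this space on compact
subintervals of $[0,T_*)$.
\end{theorem}

The core of the theorem is the following estimate.

\begin{theorem}[Morrey estimate for the Fisher information]\label{thm:morrey}
Under \eqref{eq:cutoff} and \eqref{eq:range}, every regular solution of
\eqref{eq:main} satisfies \eqref{eq:morrey}. In particular, if $L=0$, then
$[f(t)]_\beta\leq2[f_0]_\beta$ for all times.
\end{theorem}

\begin{remark}\label{rem:scope}
The range of exponents depends neither on the data nor on $L$, and no finite
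energy is required. For $L=0$ the collision frequency is bounded uniformly in
time. For homoenergetic flows the solution exists as long as
$\det(I+tA_0)>0$.

The number $\delta_0=\beta_0/2$ given by the proof is very small. We do not
reach the whole very soft range: the case $-3<\gamma<-2-\delta_0$ remains
open. Compared with \cite{LPZ}, we also use the lower bound in
\eqref{eq:cutoff}, and our condition on $f_0$ is slightly stronger at small
scales than $\cI(f_0)<\infty$.
\end{remark}

\subsection{Related works}
\subsubsection{Homoenergetic solutions}
Cercignani \cite{Cercignani} proved existence for homoenergetic shear flows,
and James, Nota and Vel\'azquez \cite{JNV} classified the global flows and
constructed self-similar profiles for Maxwell molecules. The result closest to
ours is \cite[Theorem~1.2(i)]{LPZ}, which covers simple shear with
$-2\leq\gamma\leq0$ and data of finite mass and Fisher information. For the
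Landau equation, homoenergetic solutions were constructed from the Fisher
bound by Caja-Lopez, Gualdani and Nota \cite{CGN}.

\subsubsection{Very soft potentials and the Fisher information}
For $\gamma<-2$, global weak solutions were constructed by Villani
\cite{VillaniH}, and global classical solutions with cutoff are known near a
Maxwellian \cite{Guo}. Guillen and Silvestre \cite{GS} proved that the Fisher
information decreases along the Landau flow, and \cite{ISV} extended this to
the Boltzmann equation. For an angular singularity of order $2s$, the
resulting $L^3$ bound gives global smooth solutions when $\gamma+2s>-2$; see
\cite{ISV,VillaniNotes}, and \cite{DGJ} for rough data. The cutoff case
corresponds to $s=0$. To our knowledge, no large-data global well-posedness
result was known there for any $\gamma<-2$.

We take from \cite{GS,ISV} the lifting to $\R^6$, the coordinates
\eqref{eq:coord} and the spherical inequality of Lemma~\ref{lem:sphere}. Lower
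bounds for dissipation functionals, of a different form from ours, were
obtained for the Landau equation in \cite{Desvillettes,Ji}. The integration by
parts in Lemma~\ref{lem:key} is a localized version of the orthogonality of
scores in the Blachman--Stam inequality \cite{Blachman}. Turning a fixed loss
per block of scales into a small Morrey exponent is the principle of Widman's
hole filling \cite{Widman}.

\subsection{Difficulties and main ideas}
We must show that Fisher information cannot move to much smaller scales
without a fixed fraction being dissipated. The obstruction is that Maxwellians
of every size are stationary. Near a narrow Maxwellian, a cutoff produces an
error that is linear in the distance to equilibrium, whereas the dissipation
is quadratic, and such a state may persist for arbitrarily many collision
times. Three ingredients deal with this.

\medskip
\noindent$\bullet$ \textit{Coercivity from the product structure.}
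Let $F=f\otimes f$ and let $\ov F$ be its average over collision spheres. The
dissipation measures $\nabla\log F-\nabla\log\ov F$, so for a general function
on $\R^6$ it says nothing about $\nabla\log\ov F$. For a product we show that
it also controls $\nabla\log\ov F$, up to a term without derivatives. Taking
the Hellinger distance between $F$ and $\ov F$ as a cutoff removes even that
term. This gives a weighted Fisher inequality with errors quadratic in the
slope of the weight.

\medskip
\noindent$\bullet$ \textit{A window selected by the solution.}
The remaining errors are absorbed by collisions between the concentrated part
of $f$ and its surroundings, provided that the surroundings are not too
empty. We therefore minimize over the radius of the window, with a small
reward for large radii. The window then passes over Gaussian tails and stops
where there is enough mass or Fisher information to pay for the errors. Its
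centre is the local barycentre of $\mu_f$.

\medskip
\noindent$\bullet$ \textit{Backward propagation of a saturated state.}
If the Morrey norm doubled, some ball would almost attain it. At a suitable
larger scale we subtract a multiple of the local mass from the local Fisher
information. The resulting functional is nonincreasing whenever it is close to
its largest possible value. Hence it was already large at time zero, which is
a contradiction.

\subsection{Organization of the paper}
Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:weighted}
proves the coercivity estimate and the weighted Fisher inequality.
Theorem~\ref{thm:morrey} is proved in Section~\ref{sec:morrey} and
Theorem~\ref{thm:gwp} in Section~\ref{sec:gwp}. Appendix~\ref{sec:appendix}
contains three auxiliary inequalities.

\section{Function spaces and collision coordinates}\label{sec:notation}
Multiplying $f$ by a constant, we may assume that $b_-=1$. We write
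\[
 \gamma=-2-\delta,\qquad 0\leq\delta\leq\frac1{20b_+}.
\]
Unless stated otherwise, positive constants $c,C$ depend only on $b_+$.

\begin{definition}\label{def:solutions}
Let $U(t,s)$ be the solution operator of $\partial_t-L(t)v\cdot\nabla_v$, which
acts by composition with an invertible linear map. A \emph{mild solution} of
\eqref{eq:main} is a solution of
\[
 f(t)=U(t,0)f_0+\int_0^tU(t,s)Q(f,f)(s)\,ds.
\]
A function $f\in C^2(\R^3)$ is \emph{regular} if, for some $c_f,C_f>0$,
\[
 f\geq c_f\jv^{-6},\qquad |f|+|\nabla f|+|\nabla^2f|\leq C_f\jv^{-6}.
\]
A \emph{regular solution} on $[0,T]$ is a classical solution for which these
bounds are uniform in $t$ and $f,\nabla f,\nabla^2f$ are continuous in $(t,v)$.
\end{definition}

For regular $f$, the function $\xi=\nabla\log f$ is bounded and
$d\mu=f|\xi|^2dv$, where $\mu=\mu_f$. By Lemma~\ref{lem:Q}, $Q=Q(f,f)$ and
$\nabla Q$ are $O(\jv^{-6})$. Along a regular solution, $f|\xi|^2$ is $C^1$ in
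$(t,v)$ with derivatives $O(\jv^{-5})$. For a bounded weight $w$, the
collisional derivative of $\int w\,d\mu$ is
\[
 \dot\cI_w=\int_{\R^3}w\,\big(2\xi\cdot\nabla Q-|\xi|^2Q\big)\,dv.
\]

We now lift to $\R^6$. An overline denotes the average over $\sigma$ at fixed
$(z,r)$, and a prime denotes evaluation at $\sigma'$. Functions of $(z,r)$ are
regarded as functions of $(v,v_*)$, and $\iint$ is the integral over $\R^6$.
Integrals over $\Sph\times\Sph$ are written $\int\cdots d\sigma'd\sigma$. Set
\[
 a=(2r)^\gamma,\qquad F=f(v)f(v_*),\qquad
 \cB F=\int b(\sigma\cdot\sigma')(F'-F)\,d\sigma',
\]
so that $Q=\int a\,\cB F\,dv_*$. Note that $F$ is even in $\sigma$. With
$\nabla=(\nabla_v,\nabla_{v_*})$, put
\[
 \Xi=\nabla\log F=(\xi(v),\xi(v_*)),\qquad
 \Theta=\nabla\log\ov F=(\theta,\theta_*).
\]
A vector $X\in\R^6$ at $(z,r,\sigma)$ has components $(X_z,X_r,X_\sigma)$, with
$X_\sigma\perp\sigma$, defined by
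\[
 X=\tfrac12\big(X_z+X_r\sigma+r^{-1}X_\sigma,\ X_z-X_r\sigma-r^{-1}X_\sigma\big),
 \qquad |X|^2=\tfrac12\big(|X_z|^2+X_r^2+r^{-2}|X_\sigma|^2\big).
\]
The components of a gradient are the derivatives $\nabla_z$, $\partial_r$,
$\nabla_\sigma$. Let $\sT$ send the vector $(X_z,X_r,X_\sigma)$ at $\sigma'$
to the vector $(X_z,X_r,(\sigma'\times X_\sigma)\times\sigma)$ at $\sigma$.
Then $|\sT X|\leq|X|$ and $\sT\Theta'=\Theta$. Since $\cB$ commutes with
$\nabla_z$, $\partial_r$ and $\sigma\times\nabla_\sigma$,
\begin{equation}\label{eq:commute}
 \nabla\cB F=\int b\,(F'\sT\Xi'-F\Xi)\,d\sigma'.
\end{equation}

For a function $u=u(v)$ on a collision sphere and $X,Y\in\R^3\times\R^3$, write
\[
 \langle X,Y\rangle_u=u(v)X_1\cdot Y_1+u(v_*)X_2\cdot Y_2,
 \qquad |X|_u^2=\langle X,X\rangle_u.
\]
We have $a\,\cB F=O(r^{\gamma+1})$ and $\nabla(a\,\cB F)=O(r^\gamma)$, so $Q$
may be differentiated under the integral. Using \eqref{eq:commute} and the
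symmetry $v\leftrightarrow v_*$, we obtain
\begin{equation}\label{eq:IG}
 2\dot\cI_w=\iint G[w],
\end{equation}
where $G[u]$ is the function of $(z,r)$ given by
\begin{equation}\label{eq:G}
 G[u]=a\int b\,\big\{2F'\langle\Xi,\sT\Xi'\rangle_u-(F'+F)|\Xi|_u^2\big\}
 \,d\sigma'd\sigma+2\,\ov{\langle\Xi,\nabla a\rangle_u\,\cB F}.
\end{equation}
It is linear in $u$ and in $b$. Finally, we define three more functions of
$(z,r)$:
\[
 \cD=a\,\ov{(F+\ov F)|\Xi-\Theta|^2},\qquad \cJ=a\ov F|\Theta|^2,\qquad
 H=\Big(\ov{\big(\sqrt{F/\ov F}-1\big)^2}\Big)^{1/2}.
\]
For regular $f$, $H$ is bounded, Lipschitz and $O(r)$. We record the elementary
bounds
\begin{equation}\label{eq:elementary}
 a\,\ov{(F+\ov F)|\Xi|^2}\leq2\cD+4\cJ,\qquad
 \ov{\Big(\frac{(F-\ov F)^2}{F+\ov F}\Big)}\leq2\ov FH^2,\qquad
 \ov{|F-\ov F|}\leq2\ov FH.
\end{equation}

\section{Dissipation and weighted collision estimates}\label{sec:weighted}
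In this section $f$ is a fixed regular function. The first lemma is the
computation of \cite{ISV}, arranged so that a part of the dissipation is kept.

\begin{lemma}\label{lem:dissipation}
On every collision sphere,
\begin{equation}\label{eq:dissipation}
 G[1]\leq-\tfrac1{20}\cD,\qquad
 a\ov F\big(r^{-2}H^2+|\nabla H|^2\big)\leq\cD.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=\nabla_\sigma\log F$, so that $ar^{-2}\ov{F|x|^2}\leq2\cD$. Since
$\sqrt F$ is even, its variance on $\Sph$ is at most
$\frac16\ov{|\nabla_\sigma\sqrt F|^2}$. Hence
\begin{equation}\label{eq:poincare}
 \ov FH^2\leq2\operatorname{Var}\sqrt F\leq\tfrac1{12}\ov{F|x|^2}.
\end{equation}
Differentiating the definition of $H$ gives
$4\ov F|\nabla H|^2\leq\ov{F|\Xi-\Theta|^2}$. This proves the second inequality
in \eqref{eq:dissipation}.

For the first, write $b=1+b_1$ with $0\leq b_1\leq b_+$. Since
$\ov{F\,\Xi\cdot\Theta}=\ov F|\Theta|^2$, the constant kernel contributes
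\[
 -\cD+\frac{\gamma a}{r}\,\ov{(\Xi-\Theta)_r(\ov F-F)}.
\]
By Young's inequality, \eqref{eq:elementary} and \eqref{eq:poincare}, the last
term is at most
\[
 \frac9{10}\cdot\frac a2\,\ov{(F+\ov F)(\Xi-\Theta)_r^2}
 +\frac{10}9\cdot\frac{\gamma^2}6\cdot\frac a{2r^2}\ov{F|x|^2}\leq\frac9{10}\cD.
\]
For the kernel $b_1$, exchanging $\sigma$ and $\sigma'$ gives the contribution
\[
 -a\int b_1F'\big(|\Xi|^2+|\Xi'|^2-2\Xi\cdot\sT\Xi'\big)d\sigma'd\sigma
 -\frac{\gamma a}{2r}\int b_1(F'-F)(\Xi_r'-\Xi_r)\,d\sigma'd\sigma.
\]
Put $\cH=\int b_1(F'-F)^2/(F'+F)\,d\sigma'd\sigma$. The $z$-components have a
good sign. The radial part of the first integral is
$-\frac a4\int b_1(F+F')(\Xi_r'-\Xi_r)^2$, and its sum with the second integral
is at most $\gamma^2a\cH/(4r^2)$. The spherical part is at most $-a\cH/r^2$, by
Lemma~\ref{lem:sphere}. As $\cH\leq4b_+\operatorname{Var}\sqrt F$, the total is
at most
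\[
 \Big(\frac{\gamma^2}4-1\Big)\frac{a}{r^2}\cH\leq2\delta\cdot\frac{b_+}3\cD\leq\frac1{20}\cD.
\]
Adding the two contributions proves the lemma.
\end{proof}

The next lemma is where the product structure of $F$ is used.

\begin{lemma}[Coercivity]\label{lem:key}
Let $\chi=\chi(z,r)\geq0$ be bounded, Lipschitz and $O(r)$. Then
\begin{equation}\label{eq:key}
 \iint\chi^2\cJ\leq C\iint\chi^2\cD+C\iint a\ov F\big(|\nabla\chi|^2+r^{-2}\chi^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sK=2I-3\sigma\otimes\sigma$. We have
$\theta=\frac12(\Theta_z+\Theta_r\sigma)$ and
$\theta_*=\frac12(\Theta_z-\Theta_r\sigma)$, with $\Theta_z,\Theta_r$
independent of $\sigma$. Therefore
\[
 \ov{\theta\cdot\sK\theta_*}
 =\tfrac12\big(|\Theta_z|^2-\Theta_r^2\big)-\tfrac34\big(\tfrac13|\Theta_z|^2-\Theta_r^2\big)
 =\tfrac12|\Theta|^2.
\]
Since $\ov F\theta_*=\nabla_{v_*}\ov F$, it follows that
\[
 \frac12\iint\chi^2\cJ
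 =\iint a\chi^2\ov F\,(\theta-\xi(v))\cdot\sK\theta_*
 +\iint a\chi^2\,\xi(v)\cdot\sK\nabla_{v_*}\ov F.
\]
The first term is at most $C(\iint\chi^2\cD)^{1/2}(\iint\chi^2\cJ)^{1/2}$. In
the second, $\xi(v)$ does not depend on $v_*$, and we integrate by parts in
$v_*$. There is no boundary term at $v_*=v$ because $a\chi^2=O(r^{-\delta})$.
Using $|\nabla(a\chi^2\sK)|\leq Ca\chi(|\nabla\chi|+\chi/r)$ and
\eqref{eq:elementary}, we bound this term by
\[
 C\Big(\iint\chi^2(\cD+\cJ)\Big)^{1/2}
 \Big(\iint a\ov F\big(|\nabla\chi|^2+r^{-2}\chi^2\big)\Big)^{1/2}.
\]
All the integrals are finite, and Young's inequality gives \eqref{eq:key}.
\end{proof}

We turn to weights. Let $\rho\geq1$ and $\eta,\alpha\geq0$. We consider
$w=W+\varphi$, where $W=W(|v|)$ is positive, nonincreasing and Lipschitz,
$\varphi\in C^1_c(B_4)$, and
\begin{equation}\label{eq:weight}
 W=1\ \text{on }B_\rho,\qquad |\nabla W|\leq5\eta\,W/|v|,\qquad
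 |\varphi|+|\nabla\varphi|\leq\alpha.
\end{equation}
Put $\kappa=1/50$, $s=1+|z|+r$ and $\omega=W(s)$, and let
\[
 \cF=\{r\geq\kappa\max(\rho,|z|)\}
\]
be the set of distant collisions. Define
\begin{align*}
 \cE&=\iint_{\cF}aF\,W(v)|\xi(v)|^2,\\
 \cR_1&=\iint_{\{2r\geq\kappa\max(\rho,|z|)\}}aF\,W(v)\,r^{-2},\\
 \cR_2&=\iint aF\,\omega s^{-2}\big(\alpha^2+\eta^2\one_{\{|z|+r\geq\rho/2\}}\big).
\end{align*}

\begin{proposition}[Weighted Fisher inequality]\label{prop:weighted}
There is $\eta_0>0$, depending only on $b_+$, such that for
$\eta,\alpha\leq\eta_0$ and all $\rho\geq1$,
\begin{equation}\label{eq:weighted}
 \dot\cI_w\leq-c\,\cE+C(\cR_1+\cR_2).
\end{equation}
\end{proposition}

\begin{proof}
On each collision sphere, let $p=\min_\sigma w(z+r\sigma)$ and $u=w-p\geq0$.
Then $G[w]=pG[1]+G[u]$. Fix a Lipschitz function $\vartheta:\R\to[0,1]$ that
vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$.

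\medskip
\noindent\textbf{Step 1: The weight on a sphere.}
By \eqref{eq:weight}, $w=(1+O(\alpha))W$ and
$\omega\leq W(v)\leq\omega\,(s/\max(1,|v|))^{5\eta}$. Newton's formula
$\ov{|v|^{-1}}=1/\max(|z|,r)$ shows that the average of $s/\max(1,|v|)$ is at
most $3$. Jensen's inequality now gives
\begin{equation}\label{eq:p}
 \omega/2\leq p\leq2\omega,\qquad \ov u\leq C(\eta+\alpha)\omega.
\end{equation}
Outside $\cF$ we have the pointwise bound
\begin{equation}\label{eq:osc}
 \max u\leq C\omega\chi_1,\qquad
 \chi_1=\frac rs\Big(\alpha+\eta\,\vartheta\Big(\frac{|z|+r}\rho\Big)\Big).
\end{equation}
Indeed, $W$ is constant on the sphere unless $|z|+r\geq\rho$. In that case
$r\leq2\kappa|z|$ and $|v|$ is comparable to $s$, so $W$ oscillates by at most
$C\eta\omega r/s$. Likewise, $\varphi$ vanishes unless the sphere meets $B_4$.
In that case $s\leq2r+5\leq7\rho$, so $\omega\geq1/2$, and $\varphi$ oscillates
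by at most $2\alpha\min(r,1)\leq C\alpha r/s$.

\medskip
\noindent\textbf{Step 2: Spheres outside $\cF$.}
Completing the square in \eqref{eq:G} gives
\begin{equation}\label{eq:square}
 G[u]=a\int b\,\big\{F'|\sT\Xi'|_u^2-F'|\Xi-\sT\Xi'|_u^2-F|\Xi|_u^2\big\}d\sigma'd\sigma
 +2\,\ov{\langle\Xi,\nabla a\rangle_u\cB F}.
\end{equation}
Let $o=\max u$. Discard the second term in braces, and exchange $\sigma$ and
$\sigma'$ in the third. Then replace $\Xi'$ by $\Theta'$, at a cost of at most
$Co(\cD+\sqrt{\cD\cJ})$. Since $\sT\Theta'=\Theta$, what remains of the integral
is, with $k(\sigma)=|\Theta|_u^2$,
\[
 a\int b\,F'(k-k')\,d\sigma'd\sigma=a\int b\,(F'-\ov F)(k-k')\,d\sigma'd\sigma\leq Co\,H\cJ.
\]
For the last term in \eqref{eq:square}, use $|\nabla a|\leq Ca/r$ and
$|\cB F|\leq C(|F-\ov F|+\ov FH)$. By Cauchy--Schwarz, \eqref{eq:elementary} and
\eqref{eq:dissipation}, that term is at most
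\[
 Co\,(\cD+\cJ)^{1/2}\big(a\ov FH^2r^{-2}\big)^{1/2}\leq Co\big(\cD+\sqrt{\cD\cJ}\big).
\]
In view of \eqref{eq:osc}, for every $\varepsilon>0$,
\begin{equation}\label{eq:near}
 G[u]\leq\varepsilon\omega(\cD+H^2\cJ)+C(\eta+\alpha)\omega\cD
 +C\varepsilon^{-1}\omega\chi_1^2\cJ\qquad\text{outside }\cF.
\end{equation}

\medskip
\noindent\textbf{Step 3: Spheres in $\cF$.}
Here we use $|\cB F|\leq\int b\,(F'+F)\,d\sigma'$ and
$|\Xi|_u\leq|\Xi-\sT\Xi'|_u+|\sT\Xi'|_u$. By Young's inequality, the last term
in \eqref{eq:square} is at most
\[
 a\int b\,\big\{F'|\sT\Xi'|_u^2+F'|\Xi-\sT\Xi'|_u^2+\tfrac12F|\Xi|_u^2\big\}d\sigma'd\sigma
 +Car^{-2}\,\ov{(F+\ov F)u}.
\]
Moreover $\int bF'|\sT\Xi'|_u^2\,d\sigma'd\sigma\leq2b_+\ov u\;\ov{F|\Xi|^2}$.
With \eqref{eq:elementary} and \eqref{eq:p}, this gives
\begin{equation}\label{eq:far}
 G[u]\leq C(\eta+\alpha)\omega(\cD+\cJ)-\tfrac12a\,\ov{F|\Xi|_u^2}
 +Car^{-2}\,\ov{FW}\qquad\text{in }\cF.
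\end{equation}

\medskip
\noindent\textbf{Step 4: Absorption.}
Note that $|\nabla\omega|\leq C\omega/s$. Apply Lemma~\ref{lem:key} with
$\chi=\sqrt\omega H$, then with $\chi=\sqrt\omega\chi_1$, and finally with
$\chi=\sqrt\omega\,\vartheta(r/(\kappa\max(\rho,|z|)))$. Using
\eqref{eq:dissipation} in the first case, we obtain
\begin{align}
 \iint\omega H^2\cJ&\leq C\iint\omega\cD,\label{eq:abs1}\\
 \iint\omega\chi_1^2\cJ&\leq C(\eta+\alpha)^2\iint\omega\cD+C\cR_2,\label{eq:abs2}\\
 \iint_{\cF}\omega\cJ&\leq C\iint\omega\cD+C\cR_1.\label{eq:abs3}
\end{align}
Also $pG[1]\leq-\omega\cD/40$. Choose first $\varepsilon$ and then $\eta_0$
small. Then \eqref{eq:IG} and \eqref{eq:near}--\eqref{eq:abs3} yield
\[
 2\dot\cI_w\leq-c\iint\omega\cD-\frac12\iint_{\cF}aF|\Xi|_u^2+C(\cR_1+\cR_2).
\]
By \eqref{eq:elementary} and \eqref{eq:abs3},
$\iint_{\cF}p\,aF|\Xi|^2\leq C\iint\omega\cD+C\cR_1$. Since $p+u=w\geq W/2$,
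the last two inequalities imply \eqref{eq:weighted}.
\end{proof}

\section{The Morrey estimate: proof of Theorem~\ref{thm:morrey}}\label{sec:morrey}
We first define a localized functional and describe the states on which it is
nearly maximal. We then show that collisions do not increase it at such
states, and conclude by going backward in time.

\subsection{The localized functional}
Let $\eta>0$ be small, depending only on $b_+$, and set
\begin{equation}\label{eq:parameters}
 \lambda=\eta^{-16/\eta},\qquad n=\lceil\lambda\eta^{-3}\rceil,\qquad
 \beta_0=\eta^3/n.
\end{equation}
We assume \eqref{eq:range}, that is, $2\delta\leq\beta\leq\beta_0$. In
particular $\lambda^\delta\leq2$. The constants $c,C$ do not depend on $\eta$,
on $\beta$, or on the integer $N\geq1$ below.

For integers $j\geq0$, let
\[
 W_j(v)=\exp\Big(-\eta\big[\min\{\log|v|,\ 5(\log|v|-j)\}\big]_+\Big).
\]
Thus $W_0=\min(1,|v|^{-\eta})$ and $W_j\leq W_{j+1}\leq2W_j$. Moreover, $W_j=1$
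for $|v|\leq e^j$, $W_j=W_0$ for $|v|\geq e^{5j/4}$, and $W_j$ satisfies
\eqref{eq:weight} for $1\leq\rho\leq e^j$.

Fix a smooth nonincreasing function $V$ with $V(t)=1$ for $t\leq1$ and
$V(t)=t^{-4}$ for $t\geq3/2$, and put $V_i(v)=V(e^{-i}|v|)$. Fix also
$\psi\in C_c^\infty(B_4;\R^3)$ with $\psi(v)=v$ on $B_2$. For a regular $f$ and
$y\in\R^3$, define
\begin{gather*}
 A_j=\int W_j(v-y)\,d\mu+\eta^2e^{-j},\qquad
 \Lambda_i=\lambda\int V_i(v-y)f\,dv+\eta^2e^{-i},\\
 \Phi(f,y)=\min_{0\leq j\leq N}A_j-\min_{0\leq i\leq N}\Lambda_i.
\end{gather*}

\begin{definition}\label{def:saturated}
A pair $(f,y)$, with $f$ regular, is \emph{saturated} if
\[
 [f]_\beta\leq1,\qquad \int\psi(v-y)\,d\mu=0,\qquad \Phi(f,y)\geq1-3\eta^2.
\]
\end{definition}

Until the end of Section~\ref{sec:collisional}, $(f,0)$ is saturated, $j$ and
$i$ are any minimizing indices, and $W=W_j$.

\begin{lemma}\label{lem:structure}
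The following estimates hold for $R\geq1$, $D\geq1/10$ and $x\in\R^3$:
\begin{gather}
 \Big|\int W\,d\mu-1\Big|\leq4\eta^2,\qquad \lambda\int V_if\leq5\eta^2,\qquad
 |\mu(B_2)-1|+\mu(B_4\setminus B_2)\leq C\eta,\label{eq:S1}\\
 \int_{|v|\geq R}W\,d\mu\leq3R^{-\eta/2},\qquad
 \lambda\int_{|v|\geq e^i/4}V_if\leq C\eta^2e^{-i},\label{eq:S2}\\
 D^{-2}\int_{B_D}Wf\leq C\eta,\label{eq:S3}\\
 W(x)\int_{|v|\leq|x|}f(v)|v-x|^\gamma\,dv\leq C(1+|x|)^{-\delta}.\label{eq:S4}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1: Proof of \eqref{eq:S1}.}
Since $\mu(B_t)\leq t^\beta$ and $\eta/(\eta-\beta)\leq1+\eta^2$,
\begin{equation}\label{eq:layer}
 \int W_0\,d\mu=\int_1^\infty\eta t^{-\eta-1}\mu(B_t)\,dt
 \leq1+\eta^2-(1-2^{-\eta})\big(1-\mu(B_2)\big)_+.
\end{equation}
Hence $A_j\leq A_0\leq1+2\eta^2$, and so $\Lambda_i\leq5\eta^2$. On the other
hand, $\int W\,d\mu\geq\int W_0\,d\mu\geq A_j-\eta^2\geq1-4\eta^2$. Now
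\eqref{eq:layer} gives $\mu(B_2)\geq1-C\eta$, while $\mu(B_4)\leq4^\beta$.

\medskip
\noindent\textbf{Step 2: Proof of \eqref{eq:S2}.}
As in \eqref{eq:layer}, $\int_{|v|\geq R}W_0\,d\mu\leq2R^{-\eta/2}$. Let
$k=\lfloor\frac45\log R\rfloor$, so that $W_k=W_0$ for $|v|\geq R$. If
$k\geq j$, then $W=W_0$ there as well. If $k<j$, the inequality $A_j\leq A_k$
gives
\[
 \int_{|v|\geq R}(W-W_0)\,d\mu\leq\int(W_j-W_k)\,d\mu\leq\eta^2e^{-k}\leq R^{-\eta/2}.
\]
The second bound follows from \eqref{eq:S1} if $i\leq1$. If $i\geq2$, it
follows from $\Lambda_i\leq\Lambda_{i-2}$, since $V_{i-2}\leq V_i$ everywhere
and $V_{i-2}\leq V_i/2$ for $|v|\geq e^i/4$.

\medskip
\noindent\textbf{Step 3: Proof of \eqref{eq:S3}.}
If $D\leq\lambda^{1/4}$, then $V_i\geq c(1+D)^{-4}$ on $B_D$, and \eqref{eq:S1}
bounds the left side by $C\lambda^{-1/2}$. If $D\geq\lambda^{1/4}$, apply
Lemma~\ref{lem:hardy} with $\phi(t)=W(t)\min(t/D,1)$ and split the resulting
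integral at $|v|=\sqrt D$. By \eqref{eq:S1} and \eqref{eq:S2},
\[
 D^{-2}\int_{B_D}Wf\leq C\big(D^{-1/2}+D^{-\eta/4}\big)\leq C\lambda^{-\eta/16}=C\eta.
\]

\medskip
\noindent\textbf{Step 4: Proof of \eqref{eq:S4}.}
Let $D=\max(1,|x|)$ and $\phi(t)=t^{-\delta}\min(1,(2D/t)^{1/2})$. By
Lemma~\ref{lem:hardy}, the integral in \eqref{eq:S4} is at most
$16\int\phi(|v-x|)\,d\mu$. For $|v-x|\geq D/2$ we have
\[
 W(x)\phi(|v-x|)\leq CD^{-\delta}W(x)\min\big(1,(D/|v|)^{1/2}\big)\leq CD^{-\delta}W(v),
\]
so this region contributes at most $CD^{-\delta}$. Next, let
$M=\mu(B_{D/2}(x))$. Splitting at $|v-x|=M^{1/\beta}$ and using
$[f]_\beta\leq1$ and $\delta\leq\beta/2$, we find
\[
 \int_{B_{D/2}(x)}|v-x|^{-\delta}\,d\mu\leq3M^{1-\delta/\beta}.
\]
Moreover $W(x)M\leq CD^{-\eta/2}$, by \eqref{eq:S2} if $D\geq2$ and by
$M\leq1$ otherwise. Since $W\leq1$, we conclude that
$W(x)M^{1-\delta/\beta}\leq CD^{-\eta/4}\leq CD^{-\delta}$.
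\end{proof}

\subsection{The collisional derivative at a saturated state}\label{sec:collisional}
By \eqref{eq:S1},
\begin{equation}\label{eq:jacobian}
 \int\nabla\psi\,d\mu=I+O(\eta).
\end{equation}
Hence there is a unique $q\in\R^3$ such that $w=W+q\cdot\psi$ satisfies
\begin{equation}\label{eq:balance}
 \int\nabla w\,d\mu=\lambda\int\nabla V_i\,f\,dv.
\end{equation}
This correction of the weight will account for the motion of the centre.

\begin{proposition}\label{prop:monotone}
If $\eta$ is small enough, then $|q|\leq C\eta$ and
\[
 \dot\cI_w-\lambda\int V_i\,Q(f,f)\,dv\leq Ce^{-4N}.
\]
\end{proposition}

\begin{proof}
Let $\rho=\min(e^i,e^j)$, and put
\[
 m=\int_{|v|<\rho/10}f,\qquad \cN=\int_{|v|\geq\rho/10}f|v|^\gamma,\qquad
 \cM=\int_{|v|\geq\rho}W|v|^\gamma\,d\mu.
\]
By \eqref{eq:S1}, $\lambda m\leq5\eta^2$. We use the notation of
Proposition~\ref{prop:weighted} with this $\rho$ and with
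$\varphi=q\cdot\psi$, so that we may take $\alpha=C|q|$.

\medskip
\noindent\textbf{Step 1: Lower bound for $\cE$.}
We claim that
\begin{equation}\label{eq:erosion}
 \cN+m\cM\leq C\cE.
\end{equation}
Pairs with $|v|\geq\rho$ and $|v_*|<\rho/10$ belong to $\cF$ and satisfy
$a\geq c|v|^\gamma$. This gives $m\cM\leq C\cE$.

Now fix $v_*$ with $|v_*|\geq\rho/10$, and let $e=v_*/|v_*|$ and
$S=\{v\in B_2:v\cdot e\leq1/20\}$. By the centring condition and \eqref{eq:S1},
\[
 0=\int\psi\cdot e\,d\mu\geq\tfrac1{20}\big(1-\mu(S)\big)-2\mu(S)-C\eta,
\]
so $\mu(S)\geq1/50$. For $v\in S$ we have $|v_*|/4\leq r\leq11|v_*|$,
$\max(\rho,|z|)\leq11|v_*|$ and $W(v)\geq1/2$. Thus $(v,v_*)\in\cF$, and
integration in $v_*$ gives $\cN\leq C\cE$.

\medskip
\noindent\textbf{Step 2: The size of $q$.}
By \eqref{eq:jacobian} and \eqref{eq:balance},
\[
 |q|\leq C\eta\int_{|v|\geq\rho}W|v|^{-1}d\mu+C\lambda\int_{|v|\geq e^i}V_i|v|^{-1}f.
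\]
In particular $\alpha\leq C\eta$, so Proposition~\ref{prop:weighted} applies.
We also need a finer bound. By \eqref{eq:S2},
$\int_{|v|\geq1}W|v|^\delta d\mu\leq C$. Moreover,
$V_i|v|^{-2}\leq Ce^{\delta i}|v|^\gamma$ for $|v|\geq e^i$. Hence
Cauchy--Schwarz and the second bound in \eqref{eq:S2} give
\begin{equation}\label{eq:alpha}
 \alpha^2\leq C\eta^2\cM+C\eta^2e^{-i}\lambda e^{\delta i}\cN,
 \qquad\text{and so}\qquad \alpha^2m\leq C\eta^2(m\cM+\cN).
\end{equation}

\medskip
\noindent\textbf{Step 3: The remainders.}
By symmetry we may restrict the integrals to $|v_*|\leq|v|$, replacing $W(v)$
by $2W(v_*)$ in $\cR_1$. Then $r\leq|v|\leq|z|+r\leq2|v|$. In the domain of
$\cR_1$ we have $r\geq c|v|$ and $|v|\geq c\rho$. By \eqref{eq:S3},
\[
 \cR_1\leq C\int_{|v|\geq c\rho}f(v)|v|^{\gamma-2}\int_{B_{|v|}}Wf\,dv_*\,dv
 \leq Cm^2\rho^{\gamma-2}+C\eta\cN.
\]
In $\cR_2$ we have $\omega\leq W(v)$ and $s\geq1+|v|$. By \eqref{eq:S4},
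\[
 \cR_2\leq C\int f\,(1+|v|)^\gamma\big(\alpha^2+\eta^2\one_{\{|v|\geq\rho/4\}}\big)dv
 \leq C\alpha^2m+C\eta^2\cN.
\]
Combining these bounds with \eqref{eq:weighted}, \eqref{eq:erosion} and
\eqref{eq:alpha}, we obtain
\begin{equation}\label{eq:fisher-part}
 \dot\cI_w\leq-c\cE+C\eta\cE+Cm^2\rho^{\gamma-2}.
\end{equation}

\medskip
\noindent\textbf{Step 4: The mass term.}
We have
\[
 \int V_iQ=\iint_{|v_*|\leq|v|}aF\int b\,\big\{V_i(v')+V_i(v_*')-V_i(v)-V_i(v_*)\big\}\,d\sigma'.
\]
The braces vanish if $|v|\leq e^i/2$. If $|v|>e^i/2$ and $r\geq|v|/8$, they are
at least $-2V_i(v_*)$, and $a\leq C|v|^\gamma$. After multiplication by
$\lambda$, this region contributes at least $-C\eta^2\cN$, by \eqref{eq:S1}.

If $|v|>e^i/2$ and $r<|v|/8$, Taylor expansion at $z$ shows that the braces are
$O(r^2|v|^{-2}V_i(v))$. For such $v$, let $m_v$ and $h_v$ be the integrals of
$f(v_*)$ and $f(v_*)r^{-2}$ over $\{v_*:r<|v|/8\}$. Then
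$\lambda V_i(v)m_v\leq C\eta^2e^{-i}$ by \eqref{eq:S2}, and
$h_v\leq C|v|^\beta$ by \eqref{eq:hardy-morrey}. Also
$V_i(v)|v|^{2+\beta}\leq Ce^{3i}$. By H\"older's inequality,
\begin{align*}
 \lambda V_i(v)|v|^{-2}\int_{r<|v|/8}f(v_*)r^{-\delta}dv_*
 &\leq|v|^\gamma\big(\lambda V_i(v)m_v\big)^{1-\delta/2}\big(\lambda V_i(v)|v|^2h_v\big)^{\delta/2}\\
 &\leq C|v|^\gamma(\eta^2e^{-i})^{1/2}(\lambda e^{3i})^{\delta/2}\leq C\eta|v|^\gamma.
\end{align*}
Altogether,
\begin{equation}\label{eq:mass-part}
 \lambda\int V_iQ\geq-C\eta\cN\geq-C\eta\cE.
\end{equation}

\medskip
\noindent\textbf{Step 5: The stopping rule.}
It remains to control $m^2\rho^{\gamma-2}$. If $i=j=N$, it is at most
$e^{-4N}$. Otherwise we are in one of two cases.

Suppose that $\rho=e^j$ with $j<N$. The inequality $A_{j+1}\geq A_j$ gives
$\int(W_{j+1}-W_j)\,d\mu\geq\eta^2/(2\rho)$. The integrand is at most $W$ and is
supported in $\rho\leq|v|\leq C\rho^{5/4}$. Therefore
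\[
 \cM\geq c\eta^2\rho^{-1+5\gamma/4}\geq c\eta^2\rho^{\gamma-2},
 \qquad m^2\rho^{\gamma-2}\leq C\lambda^{-1}m\cM.
\]

Suppose that $\rho=e^i$ with $i<N$. The inequality $\Lambda_{i+1}\geq\Lambda_i$
gives $\lambda\int(V_{i+1}-V_i)f\geq\eta^2/(2\rho)$. Since
$V_{i+1}-V_i\leq C(|v|/\rho)^\gamma\one_{\{|v|\geq\rho\}}$,
\[
 \cN\geq c\eta^2\lambda^{-1}\rho^{\gamma-1},\qquad
 m^2\rho^{\gamma-2}\leq C\lambda^{-1}\cN.
\]

In all cases $m^2\rho^{\gamma-2}\leq C\eta\cE+e^{-4N}$. The proposition follows
from \eqref{eq:fisher-part} and \eqref{eq:mass-part} when $\eta$ is small.
\end{proof}

\subsection{Backward propagation}
\begin{proof}[Proof of Theorem~\ref{thm:morrey}]
Let $f$ be a regular solution on $[0,T]$. With $C_*$ to be chosen in Step~2,
define
\[
 K_0=\sup_{0\leq t\leq T}[f(t)]_\beta\,e^{-C_*\int_0^t|L|}\in(0,\infty),
 \qquad K(t)=K_0e^{C_*\int_0^t|L|}.
\]
Suppose, for a contradiction, that $K_0>2[f_0]_\beta$.

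\medskip
\noindent\textbf{Step 1: Construction of a saturated state.}
Choose $t_0$, $x_0$ and $r_0$ such that
\[
 \mu_{f(t_0)}(B_{r_0}(x_0))\geq(1-\eta^3)K(t_0)r_0^\beta.
\]
Let $\ell_k=e^kr_0$. Summing two geometric series gives
\[
 \sum_{k=n}^{2n}\ell_k^{-2}V(d/\ell_k)\leq Cd^{-2}\min\big(1,(\ell_{2n}/d)^{1/2}\big),
 \qquad d>0.
\]
By \eqref{eq:hardy-morrey} and $e^{n\beta}\leq2$, some $\ell=\ell_k$ with
$n\leq k\leq2n$ therefore satisfies
\[
 \ell^{-2}\int V(|v-x_0|/\ell)f(t_0,v)\,dv\leq Cn^{-1}K(t_0)\ell^\beta.
\]
Set $g(t,v)=K(t)^{-1}\ell^{1-\beta}f(t,\ell v)$, $\mu_t=\mu_{g(t)}$ and
$y_0=x_0/\ell$. Then $g(t)$ is regular,
\begin{equation}\label{eq:g}
 \partial_tg=Lv\cdot\nabla g-C_*|L|g+K(t)\ell^{\beta-\delta}Q(g,g),
\end{equation}
and $[g(t)]_\beta\leq1$ on $[0,T]$, while $[g(0)]_\beta\leq1/2$. By
\eqref{eq:parameters},
\begin{equation}\label{eq:concentrated}
 \mu_{t_0}(B_{e^{-n}}(y_0))\geq(1-\eta^3)e^{-2n\beta}\geq1-3\eta^3,\qquad
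 \lambda\int V_0(v-y_0)g(t_0)\leq C\eta^3.
\end{equation}
In particular, $\mu_{t_0}(B_5(y_0)\setminus B_{e^{-n}}(y_0))\leq C\eta^3$. On
the ball $|y-y_0|\leq1/2$, the map $y\mapsto y+\int\psi(v-y)\,d\mu_{t_0}$ thus
has derivative $O(\eta^3)$, and it moves $y_0$ by $O(\eta^3)$. It has a fixed
point $y_1$ in this ball. Since $A_j\geq\int W_0(v-y_1)\,d\mu_{t_0}$ for every
$j$, \eqref{eq:concentrated} gives
\begin{equation}\label{eq:start}
 \Phi(g(t_0),y_1)\geq1-3\eta^3-C\eta^3-\eta^2\geq1-2\eta^2.
\end{equation}
So $(g(t_0),y_1)$ is saturated, for every $N$. This is the last condition
imposed on $\eta$, which is now fixed.

\medskip
\noindent\textbf{Step 2: Monotonicity along saturated states.}
Let $y(t)$ be a $C^1$ curve such that $(g(t),y(t))$ is saturated on an
interval. The $A_j$ and $\Lambda_i$ are $C^1$ functions of $t$. Hence
$\Phi(t)=\Phi(g(t),y(t))$ is Lipschitz, and at almost every time
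$\Phi'=A_j'-\Lambda_i'$ for minimizing indices $j,i$. Fix such a time, and let
$w=W_j+q\cdot\psi$ be given by \eqref{eq:balance} at that time. Since
$\int\psi(v-y(t))\,d\mu_t$ vanishes identically, $\Phi'$ is the derivative of
\begin{equation}\label{eq:frozen}
 \int w(v-y(t))\,d\mu_t-\lambda\int V_i(v-y(t))\,g(t,v)\,dv.
\end{equation}
By \eqref{eq:balance}, this expression is stationary under translations, so
$y'(t)$ does not contribute. We consider the three terms of \eqref{eq:g}.

The drift changes the density $\mathsf e=|\nabla g|^2/g$ at the rate
$Lv\cdot\nabla\mathsf e+2\nabla g\cdot L\nabla g/g$. Write
$Lv=Ly+L(v-y)$ and integrate by parts. The part $Ly$ is a translation and
contributes nothing. The rest contributes at most $C_1|L|$, where $C_1$ depends
only on $b_+$, by \eqref{eq:S1} and the bounds $|v||\nabla w|\leq Cw$ and
$|v||\nabla V_i|\leq CV_i$.

The expression \eqref{eq:frozen} is homogeneous of degree one in $g$, and it is
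at least $1/2$ by \eqref{eq:S1}. So the damping term contributes at most
$-C_*|L|/2$. We choose $C_*\geq2C_1$.

The collision term is estimated by Proposition~\ref{prop:monotone}. We conclude
that
\begin{equation}\label{eq:Phi-prime}
 \Phi'(t)\leq CK(T)\ell^{\beta-\delta}e^{-4N}\qquad\text{almost everywhere}.
\end{equation}
Choose $N$ so large that $T$ times the right side is at most $\eta^2/2$.

\medskip
\noindent\textbf{Step 3: Conclusion.}
By \eqref{eq:jacobian} and the implicit function theorem, the equation
$\int\psi(v-y(t))\,d\mu_t=0$ defines a $C^1$ curve for $t\leq t_0$ close to
$t_0$, with $y(t_0)=y_1$. Continue it backward as long as $(g(t),y(t))$ is
saturated. On that interval, \eqref{eq:jacobian} and the regularity of $g$
bound $|y'|$, and \eqref{eq:start} and \eqref{eq:Phi-prime} give
$\Phi\geq1-\frac52\eta^2$. So the curve extends to the left endpoint of the
interval and is still saturated there, with strict inequality for $\Phi$. This
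endpoint must therefore be $0$. However, $[g(0)]_\beta\leq1/2$, and the
computation in \eqref{eq:layer} gives
\[
 \Phi(0)\leq A_0\leq\tfrac12(1+\eta^2)+\eta^2<1-3\eta^2.
\]
This contradiction shows that $K_0\leq2[f_0]_\beta$, which is
\eqref{eq:morrey}.
\end{proof}

\section{Global well-posedness: proof of Theorem~\ref{thm:gwp}}\label{sec:gwp}
The Morrey norm controls the collision frequency. Indeed,
\eqref{eq:hardy-morrey} with $R=1$ and exponent $\delta$ gives
\begin{equation}\label{eq:nu}
 \nu[f]\leq C\big([f]_\beta+\|f\|_{L^1}\big).
\end{equation}
We enlarge $C_*$ if necessary, so that this is the inequality in
\eqref{eq:mass-nu}. In the proof below, constants may also depend on $L$ and on
a fixed $T<T_*$.

\begin{proof}[Proof of Theorem~\ref{thm:gwp}]
\textbf{Step 1: Regular data.}
Suppose that $f_0$ is regular and that all its derivatives are $O(\jv^{-6})$.
Let $\|f\|_l=\sum_{|k|\leq l}\|\jv^6\partial^kf\|_{L^\infty}$. By translation
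invariance, $\partial Q(f,g)=Q(\partial f,g)+Q(f,\partial g)$. Since
$\nu[f]\leq C\|f\|_0$, Lemma~\ref{lem:Q} shows that $Q$ is a bounded bilinear
map for each norm $\|\cdot\|_l$, and that
\begin{equation}\label{eq:tame}
 \begin{aligned}
 \|Q(f,f)\|_0&\leq C\nu[f]\|f\|_0,\\
 \|Q(f,f)\|_l&\leq C_l\big(\|f\|_0\|f\|_l+\|f\|_{l-1}^2\big),\qquad l\geq1.
 \end{aligned}
\end{equation}
A contraction argument gives a local mild solution, continuous in $(t,v)$
together with its $v$-derivatives. It is classical. If $f\geq0$ and
$k_0\geq b_+\nu[f]$, then $Q(f,f)+k_0f\geq0$. Running the iteration with the
integrating factor $e^{k_0t}$ therefore shows that
$f(t)\geq e^{-k_0t}U(t,0)f_0$. So $f$ is a regular solution.

Integration in $v$ gives the mass identity in \eqref{eq:mass-nu}. By
Theorem~\ref{thm:morrey} and \eqref{eq:nu}, $\nu[f]$ is bounded on the part of
the existence interval that lies in $[0,T]$. Then \eqref{eq:tame} and
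Gronwall's inequality bound $\|f\|_0,\|f\|_1,\dots$ in turn. Hence the solution
exists on $[0,T_*)$.

\medskip
\noindent\textbf{Step 2: Stability and uniqueness.}
For two mild solutions $f$ and $g$, Lemma~\ref{lem:Q} gives
$\|Q(f,f)-Q(g,g)\|_{L^1}\leq C(\nu[f]+\nu[g])\|f-g\|_{L^1}$. Consequently,
\begin{equation}\label{eq:stability}
 \|f(t)-g(t)\|_{L^1}\leq C\|f_0-g_0\|_{L^1}\exp\Big(C\int_0^t\big(\nu[f]+\nu[g]\big)\Big).
\end{equation}
This proves uniqueness. Once \eqref{eq:morrey} and \eqref{eq:mass-nu} are known,
it also gives the Lipschitz dependence.

\medskip
\noindent\textbf{Step 3: General data.}
Let $\varrho_k$ be a standard mollifier, and let $\chi_k=\chi(\cdot/k)$ for a
smooth cutoff $0\leq\chi\leq1$ equal to $1$ near the origin. Put
\[
 f_0^k=\varrho_k*(\chi_k^2f_0)+k^{-1}\jv^{-6}.
\]
These data are as in Step 1, and $f_0^k\to f_0$ in $L^1$. The density
$|\nabla h|^2/h$ is convex and homogeneous of degree one in $h$. So
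$[\,\cdot\,]_\beta$ is subadditive and does not increase under mollification.
By \eqref{eq:hardy-morrey},
$\int_{B_R(x)}f_0\leq C([f_0]_\beta+\|f_0\|_{L^1})R^\beta$ for all $x$ and $R$.
Since $|\nabla\chi_k|\leq C/k$, we obtain
$\limsup_k[f_0^k]_\beta\leq[f_0]_\beta$.

The corresponding solutions $f^k$ thus have $\nu[f^k]$ bounded on $[0,T]$,
uniformly in $k$. By \eqref{eq:stability}, they converge in $C([0,T];L^1)$ to a
nonnegative function $f$. Then $\sqrt{f^k(t)}\to\sqrt{f(t)}$ in $L^2$, and weak
lower semicontinuity on each ball gives \eqref{eq:morrey}. Hence
\eqref{eq:mass-nu} holds, and Lemma~\ref{lem:Q} gives $Q(f^k,f^k)\to Q(f,f)$ in
$L^1$, uniformly on $[0,T]$. So $f$ is a mild solution.

\medskip
\noindent\textbf{Step 4: Propagation of regularity.}
By Lemma~\ref{lem:Q} and $\nu[h]\leq C\|h\|_{L^1\cap L^\infty}$, the estimates
\eqref{eq:tame} remain valid when $\|\cdot\|_l$ is the norm of
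$W^{l,1}\cap W^{l,\infty}$. If $f_0$ belongs to this space, the $f_0^k$ are
bounded in it. Gronwall's inequality bounds $f^k(t)$ in the same space,
uniformly in $k$ and $t\leq T$, and the bound passes to the limit. This
completes the proof of Theorem~\ref{thm:gwp}.
\end{proof}

\appendix
\section{Auxiliary inequalities}\label{sec:appendix}
We give here the Hardy inequality, the spherical inequality and the bilinear
bounds used above.

\begin{lemma}\label{lem:hardy}
Let $0\leq f\in L^1$ with $\sqrt f\in H^1_{\rm loc}$, and let $\phi\geq0$ be
such that $t^{3/4}\phi(t)$ is nondecreasing on $(0,\infty)$. Then, for every $x$,
\[
 \int f\,\frac{\phi(|v-x|)}{|v-x|^2}\,dv\leq16\int\phi(|v-x|)\,d\mu_f.
\]
In particular, if $0\leq2\tau\leq\beta\leq1/4$, $\beta>0$ and $R>0$, then
\begin{equation}\label{eq:hardy-morrey}
 \int f\,|v-x|^{-2-\tau}\min\Big(1,\Big(\frac R{|v-x|}\Big)^{1/2}\Big)dv
 \leq C[f]_\beta R^{\beta-\tau},
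\end{equation}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
By truncation and density, we may take $\phi$ bounded and replace $\sqrt f$ by
$h\in C_c^\infty$. The hypothesis gives $\int_0^t\phi\leq4t\phi(t)$. Along each
ray from $x$, integration by parts yields
$\int h^2\phi\,dt\leq8\int|hh'|\,t\phi\,dt$, and hence
$\int h^2\phi\,dt\leq64\int h'^2t^2\phi\,dt$. Integrating over directions proves
the first claim. For $\phi(t)=t^{-\tau}\min(1,(R/t)^{1/2})$ we have
\[
 \int\phi(|v-x|)\,d\mu_f\leq[f]_\beta\int_0^\infty t^\beta(-\phi'(t))\,dt
 \leq3[f]_\beta R^{\beta-\tau},
\]
which gives \eqref{eq:hardy-morrey}.
\end{proof}

The next lemma is the three-dimensional case of the bound $\Lambda_b\geq d-2$
in \cite{ISV}. We include a proof in our normalization.

\begin{lemma}\label{lem:sphere}
Let $b\geq0$ be bounded, let $F\in C^1(\Sph)$ be positive and even, and put
$x=\nabla_\sigma\log F$ and $Mx'=(\sigma'\times x')\times\sigma$. Then
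\[
 \int b\,F'\big(|x|^2+|x'|^2-2x\cdot Mx'\big)\,d\sigma'd\sigma
 \geq2\int b\,\frac{(F'-F)^2}{F'+F}\,d\sigma'd\sigma.
\]
\end{lemma}

\begin{proof}
Let $h=\sqrt F$ and $b_2=\int b(\sigma\cdot\sigma')(1-(\sigma\cdot\sigma')^2)\,d\sigma$.
The bracket on the left is at least
$|x'|^2-|Mx'|^2=(\sigma\cdot(\sigma'\times x'))^2$. Integrating in $\sigma$, we
find that the left side is at least $2b_2\int|\nabla_\sigma h|^2$.

For even $l$, the Legendre polynomials satisfy
$1-P_l(t)\leq\frac14l(l+1)(1-t^2)$ on $[-1,1]$. Indeed,
$P_l(\sqrt y)=P_{l/2}^{(0,-1/2)}(2y-1)$, and the derivative of this Jacobi
polynomial is largest in modulus at $y=1$, where it equals $l(l+1)/4$
\cite[Theorems~4.1 and~7.32.1]{Szego}. Expanding $h=\sum h_l$ in even spherical
harmonics, we bound the right side by
\[
 4\int b\,(h'-h)^2\,d\sigma'd\sigma
 =8\sum_l\|h_l\|_{L^2}^2\int b\,\big(1-P_l(\sigma\cdot\sigma')\big)\,d\sigma
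 \leq2b_2\int|\nabla_\sigma h|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Q}
Let $-3<\gamma\leq-2$ and $k\in\{0,6\}$. Then
\begin{align*}
 \|Q(f,g)\|_{L^1}&\leq C\min\big\{\nu[f]\|g\|_{L^1},\ \|f\|_{L^1}\nu[g]\big\},\\
 \|\jv^kQ(f,g)\|_{L^\infty}&\leq C\big(\nu[f]\,\|\jv^kg\|_{L^\infty}+\|\jv^kf\|_{L^\infty}\,\nu[g]\big).
\end{align*}
\end{lemma}

\begin{proof}
The first bound follows by exchanging $\sigma$ and $\sigma'$ in the gain term.
The second is immediate for the loss term. For the gain term, conservation of
energy gives $\jv\leq\sqrt2\max(\langle v'\rangle,\langle v_*'\rangle)$. It thus
suffices to show that
\[
 \int_{\R^3}\int_{\Sph}|v-v_*|^\gamma|h(v')|\,d\sigma'dv_*\leq C\nu[h],
\]
since $\sigma'\mapsto-\sigma'$ then gives the same bound with $v_*'$ in place
of $v'$. Fix $v$ and the angle $\theta$ between $\sigma$ and $\sigma'$. Then
$|v'-v|=|v-v_*|\sin(\theta/2)$. By rotation invariance and scaling, the measure
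$|v-v_*|^\gamma dv_*$, averaged over the azimuth of $\sigma'$, is mapped to
$\sin^{-3-\gamma}(\theta/2)\,|v'-v|^\gamma dv'$. Finally,
$\int_0^\pi\sin^{-3-\gamma}(\theta/2)\sin\theta\,d\theta\leq4$.
\end{proof}

\end{document}
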